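\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\newcommand{\Lits}{\mathcal{A}}
\newcommand{\om}{\mathit{omit}}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\naf}{\mathit{not}\ }
\newcommand{\bad}{\mathit{bad}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\Pol}{\mathbf{P}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\FPNP}{\FP^{\NP}}
\newcommand{\FPpar}{\FP^{\NP}_{\|}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PutBack}{\textsc{PutBack}}
\newcommand{\Safe}{\textsc{Safe}}
\newcommand{\Blocker}{\textsc{Blocker}}
\newcommand{\MUS}{\textsc{Mus}}
\newcommand{\IndSet}{\textsc{IndSet}}

\title{The Complexity of Subset-Optimal Omission in Answer Set Programs\\ and of Minimal Unsatisfiable Subsets}
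\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Omission-based abstraction simplifies an answer set program by removing atoms. It gives rise to three search problems: finding a minimal put-back set, a maximal refinement-safe omission, and a minimal blocker. Saribatur and Eiter showed that these are in $\FPNP$ and $\FPpar$-hard, and asked how many oracle calls they need. We prove that all three are $\FPNP$-complete under zero-error randomized reductions. They are complete under deterministic reductions if a standard derandomization hypothesis holds. The same is true of finding an arbitrary minimal unsatisfiable subset of a CNF formula. The proof uses list decoding to make every subset-optimal solution record an entire adaptive oracle computation. As a consequence, logarithmically many witness calls suffice for a zero-error algorithm exactly if $\Pol^{\NP}\subseteq\mathbf{ZPP}^{\NP}_{\|}$. We also show that no relativizing argument removes the hypothesis from the deterministic result. Finally, without refinement safety, maximal omission is $\FP^{\Sigma^p_3}[log,wit]$-complete.
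\end{abstract}

\section{Introduction}

Abstraction replaces a problem by a coarser one that is easier to solve or to understand. For Answer Set Programming (ASP), Saribatur and Eiter \cite{SE} introduced abstraction by omitting atoms. Every answer set survives the omission, but spurious ones may appear. One therefore looks for a minimal set of atoms to put back in order to eliminate a spurious answer set, or for a maximal set of atoms that can be omitted safely. For an unsatisfiable program, a minimal set of atoms that preserves unsatisfiability explains the inconsistency, much as a minimal unsatisfiable subset (MUS) does for a CNF formula.

The main complexity results of \cite[Theorems 14 and 15]{SE} classify these tasks exactly when optimality refers to cardinality. For optimality under inclusion they leave a gap. The problems can be solved with adaptive $\NP$ queries, but are only shown to be hard for nonadaptive ones. It is left open there whether a logarithmic, or at least sublinear, number of calls to a witness oracle is enough. To our knowledge, the same gap has stood for computing a MUS since the work of Chen and Toda \cite{CT}; see also \cite{JM}.

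The difficulty is that a solver may return \emph{any} optimal set. The lexicographically first solution can easily be made to simulate an adaptive computation, but a hardness proof must make all solutions do so. Moreover, an obstruction to a solution has to be verifiable in $\NP$, whereas the negative answers in the computation have no such certificates.

Our contributions are the following.
\begin{itemize}
\item We prove that the three ASP problems and MUS extraction are $\FPNP$-complete under zero-error randomized reductions (Theorem~\ref{thm:main}). The reductions become deterministic under a standard circuit lower bound hypothesis. With no hypothesis, we obtain deterministic hardness for $\FP^{\mathbf{FewP}}$.
\item We answer the question on witness calls. A logarithmic number suffices for a zero-error algorithm iff $\Pol^{\NP}\subseteq\mathbf{ZPP}^{\NP}_{\|}$ (Corollary~\ref{cor:log}). On the other hand, a known parallel algorithm \cite{KUW} needs only $O(\sqrt n\log n)$ calls in expectation for $n$ atoms (Proposition~\ref{prop:sqrt}).
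\item We do not prove $\FPNP$-completeness under deterministic reductions unconditionally. We show instead that, for the generic problem behind all four tasks, this statement is false relative to an oracle (Theorem~\ref{thm:oracle}).
\item We show that dropping refinement safety makes maximal omission complete for $\FP^{\Sigma^p_3}[log,wit]$ (Theorem~\ref{thm:faithful}). This makes precise an expectation stated in \cite{SE}.
\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:hyper} shows that our problems are equivalent to one problem on hypergraphs, and Section~\ref{sec:complexity} proves the completeness theorem. Section~\ref{sec:calls} applies it to the number of oracle calls. Section~\ref{sec:discussion} discusses randomness and refinement safety, with proofs in the appendix. Related work and conclusions follow in Sections~\ref{sec:related} and~\ref{sec:conclusion}.

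\section{Preliminaries}\label{sec:prelim}

\paragraph{Omission.}
We consider ground programs $\Pi$ over a set $\Lits$ of atoms, consisting of normal rules, constraints and choice rules. The set of answer sets is $\AS(\Pi)$. For $A\subseteq\Lits$, the program $\om(\Pi,A)$ is obtained rule by rule. A rule without atoms from $A$ is kept. A rule with head $\alpha$ or $\{\alpha\}$, where $\alpha\notin A$, and with some body atom in $A$ loses its body literals over $A$ and gets the head $\{\alpha\}$. Every other rule is deleted; in particular, so is every constraint that mentions $A$. By \cite[Theorem 1 and Proposition 5]{SE},
\begin{equation}\label{eq:over}
A'\subseteq A\ \text{ and }\ J\in\AS(\om(\Pi,A'))\quad\Longrightarrow\quad J\setminus A\in\AS(\om(\Pi,A)).
\end{equation}
An answer set of $\om(\Pi,A)$ is \emph{concrete} if it equals $I\setminus A$ for some $I\in\AS(\Pi)$, and \emph{spurious} otherwise. We call $A$ \emph{faithful} if $\om(\Pi,A)$ has no spurious answer set, and \emph{refinement-safe} if all subsets of $A$ are faithful. A \emph{put-back set} for a spurious $\hat I\in\AS(\om(\Pi,A))$ is a set $PB\subseteq A$ such that no $J\in\AS(\om(\Pi,A\setminus PB))$ has $J\setminus A=\hat I$. A \emph{blocker} is a set $C\subseteq \Lits$ such that $\om(\Pi,\Lits\setminus C)$ is unsatisfiable. We study these problems.
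\begin{itemize}
\item \PutBack: given $\Pi$, $A$ and a spurious $\hat I$, find a $\subseteq$-minimal put-back set.
\item \Safe: given $\Pi$ and $A_0$, find a $\subseteq$-maximal refinement-safe set $A\subseteq\Lits\setminus A_0$.
\item \Blocker: given an unsatisfiable $\Pi$, find a $\subseteq$-minimal blocker.
\item \MUS: given an unsatisfiable CNF formula, find a $\subseteq$-minimal unsatisfiable set of its clauses.
\end{itemize}

\begin{exmp}\label{ex:one}
Let $\Pi=\{a.;\ \bot\leftarrow a.;\ b\leftarrow\naf b.\}$. Omitting either atom leaves an unsatisfiable program, while omitting both leaves the empty program. So the minimal blockers are $\{a\}$ and $\{b\}$.
\end{exmp}

\paragraph{Complexity.}
The class $\FPNP$ contains the search problems for which some solution can be computed in polynomial time with an $\NP$ oracle. We count ``no solution'' as an output value. The subscript $\|$ means that all queries are asked in one parallel round. A \emph{witness oracle} returns an arbitrary valid witness with each positive answer \cite{BKT}, and $[log,wit]$ allows logarithmically many calls to it. The class $\mathbf{FewP}$ consists of the $\NP$ languages that have a verifier with polynomially many witnesses per input.

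As in \cite{SE}, a \emph{reduction} is a pair of polynomial-time functions $f_1,f_2$ such that $f_2(x,s)$ solves $x$ for every solution $s$ of the single instance $f_1(x)$. In a \emph{zero-error randomized reduction}, $f_1$ and $f_2$ share a random string. For every such string and every $s$, the function $f_2$ returns a solution of $x$ or the symbol ``?''. For all but a $2^{-|x|}$ fraction of the strings, no $s$ leads to ``?''.

We use two published results. The first is a weak form of Reed--Solomon list decoding.

\begin{thm}[\cite{Sudan,GS}]\label{thm:sudan}
Let $F$ be a finite field, $P\subseteq F^2$, $d\geq1$ and $a>2\sqrt{d|P|}$. The polynomials of degree at most $d$ whose graph contains at least $a$ points of $P$ can be listed deterministically in time polynomial in $d$ and $|F|$.
\end{thm}

The second concerns the following standard hypothesis.
\begin{quote}
(\textsc{Hard}) For some $\delta>0$, some language in $\mathbf{E}=\mathbf{DTIME}(2^{O(m)})$ needs nondeterministic circuits of size $2^{\delta m}$ at all sufficiently large input lengths $m$.
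\end{quote}

\begin{thm}[\cite{SU}]\label{thm:prg}
Assume \textup{(\textsc{Hard})}. For all large $s$, one can compute in time polynomial in $s$ a multiset $\Gamma_s\subseteq\{0,1\}^s$ with the following property. For every nondeterministic circuit of size at most $s$, the acceptance probabilities on $\Gamma_s$ and on $\{0,1\}^s$ differ by at most $1/s$.
\end{thm}

\section{Omission and Independent Sets}\label{sec:hyper}

We first isolate the combinatorial problem that our four tasks have in common.

\begin{defn}
A \emph{succinct hypergraph} is given by a finite set $V$ and a Boolean circuit $C$. Its \emph{edges} are the nonempty sets $E\subseteq V$ such that $C(E,u)=1$ for some string $u$, where $E$ is written as a bit vector. A set is \emph{independent} if it contains no edge. The problem \IndSet\ asks for a $\subseteq$-maximal independent set.
\end{defn}

Thus the edges may form any $\NP$ family of nonempty sets. The greedy algorithm puts \IndSet\ in $\FPNP$. A disjoint union of succinct hypergraphs is again succinct, and each of its maximal independent sets restricts to a maximal independent set of every component.

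\begin{exmp}[Example~\ref{ex:one} continued]
Let the edges be the sets whose omission makes $\Pi$ satisfiable. The only edge is $\{a,b\}$, and the maximal independent sets are the complements of the minimal blockers.
\end{exmp}

\begin{prop}\label{prop:equiv}
\PutBack, \Safe, \Blocker\ and \MUS\ are equivalent to \IndSet\ under deterministic reductions. For the first three, this remains true for tight normal programs with one constraint and at most three literals per rule body.
\end{prop}

\begin{proof}
\emph{Reductions to \IndSet.}
For \PutBack, let $V=A$, and let $H$ be an edge if some $J\in\AS(\om(\Pi,H))$ has $J\setminus A=\hat I$. The empty set does not qualify, as $\hat I$ is spurious. By \eqref{eq:over}, supersets of edges are edges. So $H$ is independent iff $A\setminus H$ is a put-back set. For \Blocker, use in the same way the sets $H$ for which $\om(\Pi,H)$ is satisfiable. For \MUS, use the sets of clauses whose removal makes the formula satisfiable.

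For \Safe, we use the local test from the proof of \cite[Theorem 15]{SE}. Let $V=\Lits\setminus A_0$. Let $H$ be an edge if there are $\alpha\in H$ and $J\in\AS(\om(\Pi,H))$ such that neither $J$ nor $J\cup\{\alpha\}$ is an answer set of $\om(\Pi,H\setminus\{\alpha\})$. Such a $J$ is spurious by \eqref{eq:over}, so edges are not faithful. Conversely, a minimal unfaithful set $H$ is nonempty. Any spurious $J$ and any $\alpha\in H$ show that it is an edge, because $H\setminus\{\alpha\}$ is faithful. Hence the independent sets are the refinement-safe sets.

\emph{Reductions from \IndSet.}
Encode the circuit, together with the test for nonemptiness, by a 3-CNF $\varphi=C_1\wedge\dots\wedge C_m$ over variables $X\supseteq\{x_v\mid v\in V\}$. We may assume that $m\ge1$, that no clause repeats a variable, and that
\begin{equation}\label{eq:phi}
H\text{ is independent}\iff \varphi\wedge\textstyle\bigwedge_{v\notin H}\neg x_v\text{ is unsatisfiable.}
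\end{equation}
For a literal $l$, put $l^\circ=\bar x$ if $l=x$, and $l^\circ=x$ if $l=\neg x$. Let $Y=\{x,\bar x\mid x\in X\}\cup\{\bad\}$. Let $\Pi$ consist of the rules
\begin{align*}
&x\leftarrow\naf\bar x.\qquad \bar x\leftarrow\naf x. && x\in X\\
&\bad\leftarrow l_1^\circ,\dots,l_j^\circ. && (l_1\vee\dots\vee l_j)\text{ a clause of }\varphi\\
&a_v.\qquad \bad\leftarrow x_v,a_v. && v\in V\\
&\ok\leftarrow y,\naf y. && y\in Y\\
&\ok\leftarrow\naf\bad.\qquad \bot\leftarrow\naf\ok.
\end{align*}
The rules with body $y,\naf y$ are a device from \cite{SE}. We claim that $\om(\Pi,A)$ is unsatisfiable iff $A=\{a_v\mid v\in H\}$ for an independent set $H$.

Apart from the constraint, every abstraction of $\Pi$ can be evaluated in layers: first the pairs $x,\bar x$ and the atoms $a_v$, then $\bad$, then $\ok$. If $\ok\in A$, the constraint is deleted. If $\ok\notin A$ and $A$ meets $Y$, the rule $\{\ok\}.$ is present and lets us satisfy the constraint. In both cases there is an answer set.

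It remains to consider $A=\{a_v\mid v\in H\}$. For $v\in H$, the rule $\bad\leftarrow x_v,a_v$ becomes the choice rule $\{\bad\}\leftarrow x_v$. An answer set must contain $\ok$, and hence must not contain $\bad$. So one exists iff some model of $\varphi$ makes $x_v$ false for all $v\notin H$. The claim follows from \eqref{eq:phi}.

In particular $\Pi$ is unsatisfiable, and the claim gives the reduction to \Blocker. For $A=\Lits$ and $\hat I=\emptyset$, the put-back sets are exactly the blockers. For an unsatisfiable program, a set is faithful iff its omission leaves the program unsatisfiable. So the claim also gives the reduction to \Safe, with $A_0=\emptyset$.

For \MUS, we adapt the selector construction of \cite{PW}. Take new variables $s_1,\dots,s_m$ and write $S_i=\bigvee_{j\neq i}s_j$. Let $\psi$ consist of the clauses
\[
C_i\vee S_i,\qquad \neg s_i\vee\neg l\vee S_i\quad(l\in C_i),\qquad \neg s_i\vee\neg s_j\quad(i<j),
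\]
and let $\delta_v=\neg x_v\vee s_1\vee\dots\vee s_m$ for $v\in V$. The third group allows at most one true selector, and the first two groups exclude exactly one. With all selectors false, $\psi$ reduces to $\varphi$. Thus $\psi\cup\{\delta_v\mid v\notin H\}$ is unsatisfiable iff $H$ is independent.

Every clause of $\psi$ is the only clause of $\psi\cup\{\delta_v\mid v\in V\}$ that is false under some assignment. For the first group, let $s_i$ be the only true selector and falsify $C_i$. For the second, do the same but let $l$ be the only true literal of $C_i$. For the third, let $s_i,s_j$ be the only true selectors. Hence every MUS contains $\psi$, and the $\delta_v$ that it leaves out form a maximal independent set.
\end{proof}

\section{Computational Complexity}\label{sec:complexity}

We now come to the main result.

\begin{thm}\label{thm:main}
Each of \PutBack, \Safe, \Blocker, \MUS\ and \IndSet\ is
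\begin{enumerate}
\item[(i)] $\FPNP$-complete under zero-error randomized reductions;
\item[(ii)] $\FPNP$-complete under deterministic reductions, if \textup{(\textsc{Hard})} holds;
\item[(iii)] $\FP^{\mathbf{FewP}}$-hard under deterministic reductions.
\end{enumerate}
This holds already for the programs described in Proposition~\ref{prop:equiv}.
\end{thm}

By Proposition~\ref{prop:equiv}, it suffices to prove hardness of \IndSet. We represent oracle computations as follows.

\begin{defn}
A \emph{query chain} $D$ with $R\geq1$ rounds and width $\ell\geq1$ is a sequence of circuits $D_i(a_1,\dots,a_{i-1},w)$, $1\le i\le R$, where the $a_j$ are bits and $w\in\{0,1\}^\ell$. Its \emph{witness sets} $W_i$ and its \emph{answer string} $a^*$ are defined inductively by
\[
W_i=\{w\mid D_i(a_1^*,\dots,a^*_{i-1},w)=1\},\qquad a_i^*=1\iff W_i\neq\emptyset .
\]
Its \emph{weight} is $\sum_i|W_i|$.
\end{defn}

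A polynomial-time machine with an $\NP$ oracle, together with an input, yields a query chain in polynomial time. The circuit $D_i$ simulates the machine on the given answers up to the $i$-th query, and checks that $w$ is a witness for that query. Witnesses are padded in a unique way, and $D_i$ rejects if there is no $i$-th query. The output of the machine can be computed from $a^*$.

The plan is to let each witness $w$ define a coloring of the vertices, and to bound the number of elements that an independent set has in its rarest color. Such a bound is void for small sets, and it never forbids more than one color class. A large set that obeys it, however, is unbalanced and thereby reveals $w$. The bounds grow from round to round. A set large enough to violate the bound of one round therefore already reveals the witnesses of all earlier rounds, unless it violates an earlier bound.

\subsection{Decodable Colorings}

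For a coloring $c_w:V\to\{1,\dots,k\}$ and $H\subseteq V$, put
\[
\mu_w(H)=k\cdot\min_{1\le t\le k}|H\cap c_w^{-1}(t)| .
\]
The function $\mu_w$ is monotone, and $\mu_w(H)\le|H|$.

\begin{lemma}\label{lem:color}
Let $\ell\geq1$, let $k\geq2$ be a power of two, and let $1/\eps$ be a positive integer. There are a set $V$, of size $n$, and colorings $c_w:V\to\{1,\dots,k\}$ for $w\in\{0,1\}^\ell$, all of whose color classes have size $n/k$, such that the following can be computed in time polynomial in $\ell$, $k$ and $1/\eps$: the set $V$; the coloring $c_w$, given $w$; and, given $H\subseteq V$, the list
\[
L(H)=\{w\mid \mu_w(H)\le|H|-\eps n\}.
\]
\end{lemma}

\begin{proof}
Let $q$ be the least power of two greater than $64\ell k/\eps^4$. Let $F$ be the field with $q$ elements, and fix $\pi:F\to\{1,\dots,k\}$ with all fibers of size $q/k$. Put $V=F^3$ and
\[
p_w(x)=\sum_{i=1}^{\ell}w_ix^{i-1},\qquad c_w(x,y,z)=\pi\bigl(z+y\,p_w(x)\bigr).
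\]
Varying $z$ shows that the color classes have equal size.

Fix $H$ and a color $t$. For real functions on $F^2$ use the inner product $\langle f,g\rangle=q^{-2}\sum_{y,z} f(y,z)g(y,z)$. For $u\in F$, let $g_u(y,z)$ be $1-k$ if $\pi(z+yu)=t$, and $1$ otherwise. Then $g_u$ has mean $0$, and $\langle g_u,g_u\rangle=k-1$. For $u\neq u'$, the map $(y,z)\mapsto(z+yu,z+yu')$ is a bijection of $F^2$, so $\langle g_u,g_{u'}\rangle=0$.

Let $h_x$ be the indicator function of $\{(y,z)\mid(x,y,z)\in H\}$, and put $\beta(x,u)=\langle h_x,g_u\rangle\le1$. Bessel's inequality gives $\sum_u\beta(x,u)^2\le k$ for each $x$. Hence the set
\[
P_t=\{(x,u)\mid\beta(x,u)\geq\eps/2\}
\]
has at most $4kq/\eps^2$ elements. It can be computed directly from $H$.

Now let $w\in L(H)$, and let $t$ attain the minimum in $\mu_w(H)$. Then
\[
\frac1q\sum_{x\in F}\beta(x,p_w(x))=\frac{|H|-k\,|H\cap c_w^{-1}(t)|}{n}\geq\eps .
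\]
Since $\beta\le1$, at least $\eps q/2$ values $x$ satisfy $(x,p_w(x))\in P_t$. By the choice of $q$,
\[
(\eps q/2)^2>16\ell kq/\eps^2\geq4\ell|P_t| .
\]
So Theorem~\ref{thm:sudan}, applied to $P_t$ with $d=\ell$, finds $p_w$. We apply it for every $t$ and keep those polynomials $p_w$ for which $w$ satisfies the inequality defining $L(H)$.
\end{proof}

\subsection{Encoding Adaptive Queries}

The next theorem is the central step. It uses no randomness.

\begin{thm}\label{thm:encode}
Given a query chain $D$ and an integer $K\geq1$ in unary, one can construct in polynomial time a succinct hypergraph on a vertex set $V$ of size $n$, and a polynomial-time computable map $H\mapsto a(H)$, such that:
\begin{enumerate}
\item[(a)] every independent set $H$ with $|H|\geq n/2$ has $a(H)=a^*$;
\item[(b)] if $D$ has weight at most $K$, then every maximal independent set has size at least $n/2$.
\end{enumerate}
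\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:color} with $k$ the least power of two that is at least $2K$, and with $\eps=1/(2R+2)$. For $H\subseteq V$, define $a(H)=a_1(H)\cdots a_R(H)$ by running the chain with all witnesses taken from $L(H)$:
\[
a_i(H)=1\iff D_i(a_1(H),\dots,a_{i-1}(H),w)=1\text{ for some }w\in L(H).
\]
This takes polynomial time. Let $H$ be an edge iff there are $i\le R$ and $w\in\{0,1\}^\ell$ with
\begin{equation}\label{eq:edge}
D_i(a_1(H),\dots,a_{i-1}(H),w)=1\qquad\text{and}\qquad\mu_w(H)>i\eps n .
\end{equation}
This is an $\NP$ condition, and the empty set does not satisfy it.

For the analysis, say that $H$ \emph{passes level $i$} if $\mu_w(H)\le i\eps n$ for all $w$ in the true witness set $W_i$.

\medskip
\noindent\emph{Claim 1. Let $1\le i\le R+1$. If $H$ passes all levels $j<i$ and $|H|\geq i\eps n$, then $a_j(H)=a_j^*$ for all $j<i$.}

For $j<i$ and $w\in W_j$ we have
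\[
\mu_w(H)\le j\eps n\le(i-1)\eps n\le|H|-\eps n .
\]
Thus $W_j\subseteq L(H)$. If $a(H)$ and $a^*$ agree before position $j$, then $a_j(H)=1$ iff $W_j\cap L(H)\neq\emptyset$, that is, iff $a_j^*=1$. The claim follows by induction on $j$.

\medskip
\noindent\emph{Claim 2. $H$ is independent iff it passes all levels.}

Suppose $H$ fails some level, and let $i$ be the first such level. Some $w\in W_i$ has $|H|\geq\mu_w(H)>i\eps n$. By Claim 1, the first $i-1$ bits of $a(H)$ are correct. So $i$ and $w$ satisfy \eqref{eq:edge}, and $H$ itself is an edge.

Conversely, suppose $H$ passes all levels and contains an edge $E$, certified by $i$ and $w$. By monotonicity of the functions $\mu_{w'}$, the set $E$ passes all levels too. Also $|E|\geq\mu_w(E)>i\eps n$. By Claim 1, the first $i-1$ bits of $a(E)$ are correct, so $w\in W_i$. But then $E$ fails level $i$, a contradiction.

\medskip
Part (a) follows from Claim 2 and Claim 1 with $i=R+1$, because $(R+1)\eps n=n/2$.

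For (b), let $H$ be independent with $|H|<n/2$. For each $w\in\bigcup_iW_i$, choose a color class of $c_w$ that attains the minimum in $\mu_w(H)$. The chosen classes cover at most $Kn/k\le n/2$ vertices. So some vertex $v\notin H$ lies in none of them. Then $\mu_w(H\cup\{v\})=\mu_w(H)$ for all these $w$. By Claim 2, $H\cup\{v\}$ is independent, so $H$ is not maximal.
\end{proof}

Note that (a) does not depend on the weight. The size of a solution thus tells us when the decoded answer can be trusted, which is why the reduction will have zero error.

\subsection{Reducing the Weight}

We lower the weight by hashing, following Valiant and Vazirani \cite{VV}. Let $\rho=(M,b)$ consist of an $\ell\times\ell$ matrix and a vector over $\mathrm{GF}(2)$. Let $U_j$ be the set of those $w$ for which the first $j$ coordinates of $Mw+b$ vanish. Thus
\[
U_\ell\subseteq\dots\subseteq U_1\subseteq U_0=\{0,1\}^\ell.
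\]

The chain $D^\rho$ replaces round $i$ of $D$ by a block of rounds indexed $j=\ell,\ell-1,\dots,0$, in this order. Let $a_h$ denote the disjunction of the answers in block $h$. Round $j$ of block $i$ accepts $w$ iff all earlier answers in this block are $0$, $w\in U_j$, and $D_i(a_1,\dots,a_{i-1},w)=1$.

Since $U_0$ contains all strings, induction shows that the disjunction of the true answers in block $i$ is $a_i^*$, for every $\rho$. The contribution of block $i$ to the weight is the size of the first nonempty set among $W_i\cap U_\ell,\dots,W_i\cap U_0$, or $0$ if $W_i=\emptyset$.

\begin{lemma}\label{lem:hash}
For uniformly random $\rho$, the chain $D^\rho$ has weight at most $16R^2$ with probability at least $3/4$. Under \textup{(\textsc{Hard})}, one can compute from $D$ in polynomial time a list that contains some $\rho$ with this property.
\end{lemma}

\begin{proof}
Put $\lambda=4R$. A block with $|W_i|<4\lambda$ contributes less than $4\lambda$. For every other block, choose $j_i\in\{0,\dots,\ell\}$ such that $\nu_i=|W_i|/2^{j_i}$ lies in $[\lambda,2\lambda)$, and let $N_i=|W_i\cap U_{j_i}|$. The events $w\in U_{j_i}$ are pairwise independent. So $N_i$ has mean $\nu_i$ and variance at most $\nu_i$, and Chebyshev's inequality gives
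\[
\Pr[N_i=0]+\Pr[N_i\geq4\lambda]\le\Pr\bigl[\,|N_i-\nu_i|\geq\nu_i\,\bigr]\le1/\lambda .
\]
If $0<N_i<4\lambda$, then the first nonempty set of block $i$ is contained in $W_i\cap U_{j_i}$, and the block contributes less than $4\lambda$. By the union bound, the weight is at most $4\lambda R=16R^2$ except with probability $R/\lambda=1/4$.

Each of the at most $2R$ conditions $N_i\geq1$ and $N_i\geq4\lambda$ on $\rho$ is recognized by a nondeterministic circuit of polynomial size, with $j_i$ and $a^*$ hard-wired. Choose a sufficiently large polynomial bound $s$ on $4R$, on the length of $\rho$, and on these sizes. Draw $\rho$ from the initial bits of the strings in $\Gamma_s$. By Theorem~\ref{thm:prg}, the probability that some $N_i$ is $0$ or at least $4\lambda$ is then at most $1/4+2R/s\le3/4$. So some member of $\Gamma_s$ is suitable. Computing $\Gamma_s$ requires only $s$, not the circuits.
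\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership was noted in Section~\ref{sec:hyper}. For hardness, let $D$ be the query chain of an $\FPNP$ machine on input $x$.

Given a list of values $\rho$, apply Theorem~\ref{thm:encode} to each $D^\rho$ with $K=16R^2$, and output the disjoint union of the hypergraphs. Given a maximal independent set of the union, look for a component of which it contains at least half the vertices. If there is one, decode the answer string of that $D^\rho$, recover $a^*$, and compute the output of the machine. Otherwise return ``?''.

By Theorem~\ref{thm:encode}(a), the result is never wrong. By Theorem~\ref{thm:encode}(b), it is not ``?'' if some $D^\rho$ has weight at most $K$. For (i), take $|x|+1$ independent random values $\rho$. By Lemma~\ref{lem:hash}, they are all unsuitable with probability at most $4^{-|x|-1}$. For (ii), take the list from Lemma~\ref{lem:hash}. For (iii), the chain of a machine with a $\mathbf{FewP}$ oracle already has polynomial weight, so Theorem~\ref{thm:encode} applies to $D$ itself.
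\end{proof}

\section{Application: The Number of Oracle Calls}\label{sec:calls}

A \emph{zero-error algorithm} runs in randomized polynomial time and returns a correct solution or ``?''. For at least half of its random strings it must avoid ``?'', whichever witnesses the oracle supplies. The class $\mathbf{ZPP}^{\NP}_{\|}$ contains the languages with such an algorithm that makes one parallel round of $\NP$ queries.

We need two standard observations on witness oracles, cf.\ \cite{BKT,JM}. First, $O(\log m)$ witness calls can answer $m\geq2$ parallel $\NP$ queries. Binary search finds the largest number of queries that have witnesses, and the witness for that number identifies them.

Second, consider a clocked machine that always makes exactly $c$ calls to a $\Sigma^p_j$ witness oracle. Call a run \emph{supported} if each positive answer comes with a valid witness, while negative answers may be wrong. The existence of a supported run with a given answer string, and if desired with a given output, is a $\Sigma^p_j$ property. Moreover:
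\begin{quote}
($*$) Every supported run whose answer string is lexicographically largest among supported runs has only correct answers.
\end{quote}
Indeed, correcting a wrong negative answer and answering all later calls negatively would give a larger string.

\begin{cor}\label{cor:log}
For each problem in Theorem~\ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item[(1)] It has a zero-error algorithm with logarithmically many calls to an $\NP$ witness oracle.
\item[(2)] It has a zero-error algorithm with one parallel round of $\NP$ queries.
\item[(3)] $\Pol^{\NP}\subseteq\mathbf{ZPP}^{\NP}_{\|}$.
\end{enumerate}
Under \textup{(\textsc{Hard})}, the problem is in $\FPNP[log,wit]$ iff $\Pol^{\NP}=\Pol^{\NP}_{\|}$.
\end{cor}

\begin{proof}
The bits of the greedy solution form a language in $\Pol^{\NP}$. Given (3), we compute all of them in parallel, each with logarithmically many repetitions. This gives (2). The first observation shows that (2) implies (1).

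Assume (1), and let $L\in\Pol^{\NP}$. By Theorem~\ref{thm:main}(i), and a constant number of repetitions, $L$ has a zero-error algorithm with $c=O(\log|x|)$ witness calls. Fix its random string. For all $a\in\{0,1\}^c$ and $b\in\{0,1,?\}$, ask in parallel whether some supported run has answer string $a$ and output $b$. Return a value $b$ that occurs with the largest such $a$. By ($*$), this is the output of a correct run, which proves (3).

The last assertion follows by the same arguments without randomness, using Theorem~\ref{thm:main}(ii).
\end{proof}

A sublinear number of calls is nevertheless possible with randomness. The algorithm is that of Karp, Upfal and Wigderson \cite{KUW}; we include the short analysis.

\begin{prop}\label{prop:sqrt}
For programs with $n\geq 2$ atoms, \PutBack, \Safe\ and \Blocker\ can be solved by an always correct randomized polynomial-time algorithm with an expected number of $O(\sqrt n\log n)$ witness calls.
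\end{prop}

\begin{proof}
The reductions to \IndSet\ in Proposition~\ref{prop:equiv} use at most $n$ vertices. Maintain an independent set $H$, initially empty, and the set $C$ of vertices $v\notin H$ for which $H\cup\{v\}$ is independent. While $c=|C|>0$, order $C$ randomly, add to $H$ the longest prefix that keeps it independent, and update $C$. Each iteration takes two parallel rounds of at most $n$ queries, hence $O(\log n)$ witness calls.

Suppose the first $i<c$ vertices can be added, after which $b$ of the other $c-i$ cannot be added. Given these $i$ vertices, the prefix ends there with probability $b/(c-i)$, and then $C$ shrinks by $i+b$. So, with $t=\sqrt c/2$, the probability that $C$ shrinks by less than $t$ is at most
\[
\sum_{0\le i<t}\frac{t-i}{c-i}\le\frac{(t+1)t}{c}\le\frac34 .
\]
In all other cases $\sqrt c$ decreases by at least $1/4$. The expected number of iterations is therefore $O(\sqrt n)$.
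\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Role of Randomness}

One would like to have Theorem~\ref{thm:main}(ii) without its hypothesis. Refuting that statement would refute (\textsc{Hard}). It would also prove $\Pol\neq\NP$, since otherwise every problem in $\FPNP$ reduces trivially.

Proving it calls for a different kind of argument. Let $\IndSet^O$ be the version of \IndSet\ whose circuits may contain gates for an oracle $O$. Our hardness proofs for \IndSet\ relativize, with (\textsc{Hard}) relativized in part (ii). The unconditional deterministic statement does not, even for the task of finding one $\NP$ witness.

\begin{thm}\label{thm:oracle}
There is an oracle $O$, containing strings of every length, such that the problem ``given $1^m$, find a string of length $m$ in $O$'' has no deterministic polynomial-time reduction to $\IndSet^O$, even if the reduction has access to $O$. Hence $\IndSet^O$ is not $\FP^{\NP^O}$-hard under such reductions.
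\end{thm}

The proof, in Appendix~\ref{app}, builds an independent set whose maximality can be certified in many disjoint ways. One of these certificates survives when the output of the reduction is removed from $O$.

\subsection{Omission without Refinement Safety}

Faithful sets are not closed under subsets, so Section~\ref{sec:hyper} does not apply to them. It is remarked in \cite{SE} that maximizing them is likely to be harder, since testing faithfulness is $\Pi^p_2$-complete \cite[Corollary 13]{SE}. The exact complexity is as follows.

\begin{thm}\label{thm:faithful}
Given $\Pi$ and $A_0$, computing a $\subseteq$-maximal faithful set $A\subseteq\Lits\setminus A_0$ is $\FP^{\Sigma^p_3}[log,wit]$-complete under deterministic reductions. The same holds for a faithful set of largest size.
\end{thm}

The proof is in Appendix~\ref{app}. Here inclusion and cardinality lead to the same complexity. With refinement safety, they lead to $\FPNP$ and to $\FP^{\Sigma^p_2}[log,wit]$, by Theorem~\ref{thm:main} and \cite[Theorem 15]{SE}, respectively.

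\section{Related Work}\label{sec:related}

\paragraph{Minimal sets and unsatisfiable cores.}
Chen and Toda \cite{CT} studied the selection of maximal solutions, including hereditary problems and minimal unsatisfiability. Marques-Silva, Janota and Belov \cite{MJB} treat such tasks as finding a minimal set for a monotone predicate. In their terms, \IndSet\ is the case of predicates in $\mathrm{co}\NP$. Improved bounds on the number of oracle calls are known in special cases, for instance when there are only constantly many minimal sets \cite{MJ,JM}. We know of no earlier hardness result for adaptive queries that applies to an arbitrary MUS, put-back set or blocker.

\paragraph{Parallel search.}
Karp, Upfal and Wigderson \cite{KUW} proved lower bounds on the number of rounds of independence queries, using hidden partitions with increasing capacities. Our increasing thresholds were suggested by their construction. Their oracle knows the hidden structure. In Theorem~\ref{thm:encode}, by contrast, an $\NP$ verifier has to recover the earlier answers from the very set that it tests. Bounding the rarest color is what makes this possible with thresholds that grow only linearly.

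\paragraph{Codes and oracles.}
The colorings in Lemma~\ref{lem:color} are a variant of concatenated Reed--Solomon and Hadamard codes, and their decoding follows the usual two steps \cite{STV}. List decoding was used to recover $\NP$ witnesses from partial information in \cite{GHLP,KS}. The use of maximal families of disjoint terms in the proof of Theorem~\ref{thm:oracle} is familiar from decision tree arguments such as \cite{BI}. An oracle barrier to finding witnesses with parallel queries is given in \cite{BT}.

\section{Conclusion}\label{sec:conclusion}

Minimal put-back sets, maximal refinement-safe omissions, minimal blockers and minimal unsatisfiable subsets can all be found greedily with an $\NP$ oracle. We have shown that, up to zero-error randomization, one such set can carry the result of any polynomial-time computation with that oracle. The freedom to return any optimal set therefore does not lower the complexity below $\FPNP$.

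\paragraph{Outlook and future work.}
Unconditional completeness under deterministic reductions remains open, and by Theorem~\ref{thm:oracle} it would need a nonrelativizing proof. It would also be interesting to know whether the exponent $1/2$ in Proposition~\ref{prop:sqrt} is optimal, and whether a deterministic algorithm can match it.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Start with the oracle that contains all strings, and treat the pairs $(f_1,f_2)$ of polynomially clocked oracle machines one at a time. For the current pair, choose a large $m$ that exceeds all lengths used at earlier stages. This stage removes only strings of length $m$. We regard these strings as Boolean variables, where true means membership in $O$.

Let $p\geq m$ be a polynomial in $m$ that bounds the running time of $f_1$ on $1^m$, and that of $f_2$ on $1^m$ together with any vertex set of the instance produced. Later stages use lengths greater than $p$.

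We maintain a set $Z$ of variables that are fixed to false. Run $f_1$ on $1^m$, answering all queries of length $m$ negatively and putting them into $Z$. If the output is not an instance, remove $Z$ from $O$ and end the stage. Otherwise it is a succinct hypergraph with at most $p$ vertices and at most $p$ oracle gates.

For $H\subseteq V$, the statement ``$H$ contains an edge'' is a DNF $\Phi_H$ whose terms have at most $p$ literals. It has one term for each nonempty subset of $H$, each string $u$, and each consistent accepting sequence of oracle answers. Write $\Phi_H|Z$ for the result of setting $Z$ to false, deleting falsified terms and satisfied literals. Put $T=p^2+2$.

Begin with $H=\emptyset$. We keep the invariant that $\Phi_H|Z$ has no terms. Call $v\notin H$ \emph{settled} if $\Phi_{H\cup\{v\}}|Z$ contains the empty term or $T$ terms on pairwise disjoint variables. While some $v\notin H$ is not settled, do the following.
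\begin{itemize}
\item If $\Phi_{H\cup\{v\}}|Z$ has no terms, add $v$ to $H$.
\item Otherwise, take a maximal family of its terms on pairwise disjoint variables, and add their fewer than $Tp$ variables to $Z$.
\end{itemize}
In the second case, every term of $\Phi_{H\cup\{v\}}|Z$ contains one of the newly fixed variables, so it is deleted or shortened. Fixing variables never lengthens a term. Hence, for fixed $H$ and $v$, this case occurs at most $p$ times. Since $H$ grows at most $p$ times, the loop ends with $|Z|$ polynomial in $m$ and with all $v\notin H$ settled.

Now run $f_2$ on $(1^m,H)$, again answering queries of length $m$ negatively. Fix these queries to false, and also the output if it has length $m$. This fixes at most $p+1$ further variables.

For each $v\notin H$ in turn, choose a term of $\Phi_{H\cup\{v\}}|Z$ that avoids these further variables and the variables of all terms chosen before. At most $p+1+(p-1)p<T$ variables must be avoided, so this is possible because $v$ is settled. Assign the variables of the chosen terms so as to satisfy them, and set all remaining variables to true.

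By the invariant, $H$ is independent. By the chosen terms, it is maximal. Yet $f_2(1^m,H)$ is not a string of length $m$ in $O$, so the pair is not a reduction. Only polynomially many strings of length $m$ were removed, so some remain if $m$ is large. Finally, the search problem is in $\FP^{\NP^O}$ by prefix search.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
The empty set is faithful, and faithfulness is in $\Pi^p_2$. Binary search with a $\Sigma^p_3$ witness oracle therefore finds a faithful set of largest size, which is also $\subseteq$-maximal. It remains to prove hardness for $\subseteq$-maximal sets.

Let $\Phi=\exists X\forall Y\exists Z\,\varphi$, with $\varphi$ in CNF and $X\neq\emptyset$. Take new atoms $g$, $e$ and $P=\{p_x,n_x\mid x\in X\}$. For a clause $C$, let $\tilde C$ list $\naf u$ for each literal $u$ of $C$, and $u$ for each literal $\neg u$ of $C$. Let $\naf P$ list the default negations of all atoms in $P$. The program $\Pi_\Phi$ consists of
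\begin{align*}
&\{u\}. && u\in X\cup Y\cup Z\\
&\{p_x\}\leftarrow x.\qquad\{n_x\}\leftarrow\naf x. && x\in X\\
&\bot\leftarrow\tilde C,\ \naf g,\ \naf P. && C\text{ a clause of }\varphi\\
&g\leftarrow\alpha,\naf\alpha. && \alpha\in P\cup Z\\
&e\leftarrow p_x,\naf p_x,n_x,\naf n_x. && x\in X.
\end{align*}
Put $A_0=X\cup Y\cup\{e\}$. An assignment \emph{permits} $p_x$ if it makes $x$ true, and $n_x$ if it makes $x$ false. The answer sets of $\Pi_\Phi$ consist of an assignment to $X\cup Y\cup Z$ and a set of permitted atoms, such that this set is nonempty or $\varphi$ holds. In particular, $\Pi_\Phi$ is satisfiable, and no answer set contains $g$ or $e$.

Let $A\subseteq P\cup Z\cup\{g\}$ be nonempty. If $g\notin A$, the abstraction contains the rule $\{g\}.$ and has the spurious answer set $\{g\}$. If $g,p_x,n_x\in A$ for some $x$, it has the spurious answer set $\{e\}$.

In the remaining case, $g\in A$, all constraints are deleted, and $e$ cannot be derived. Define a partial assignment $\sigma_A$ by making $x$ false if $p_x\in A$, and true if $n_x\in A$. An abstract answer set now consists of any assignment to $X\cup Y\cup(Z\setminus A)$ and any set of permitted atoms from $P\setminus A$. It is concrete if that set is nonempty. It is also concrete if the assignment disagrees with $\sigma_A$, since then an omitted atom of $P$ is permitted. Otherwise, it is concrete iff the assignment extends on $Z\cap A$ to a model of $\varphi$.

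Consequently, if $A\neq\emptyset$ is faithful, then every total extension $\sigma$ of $\sigma_A$ to $X$ satisfies $\forall Y\exists Z\,\varphi$. Conversely, if $\sigma$ satisfies $\forall Y\exists Z\,\varphi$, then
\[
\{g\}\cup Z\cup\{p_x\mid\sigma(x)\text{ is false}\}\cup\{n_x\mid\sigma(x)\text{ is true}\}
\]
is faithful. So a maximal faithful set is nonempty iff $\Phi$ is true, and in that case it yields a witness for $\Phi$.

Now consider a machine that makes $c=O(\log|x|)$ calls to a $\Sigma^p_3$ witness oracle on input $x$. For each $a\in\{0,1\}^c$, construct a formula $\Phi_a$ of the above form which says that some supported run has answer string $a$, and whose outer block describes that run. Let $\Pi$ be the union of the programs $\Pi_{\Phi_a}$ over disjoint atoms, and let $A_0$ be the union of their sets $A_0$.

Each component is satisfiable, and by \eqref{eq:over} so are all its abstractions. Hence a set is faithful for $\Pi$ iff its restriction to each component is faithful. A maximal faithful set thus tells us which $\Phi_a$ are true and supplies a supported run for each of them. By ($*$), the run for the largest such $a$ is correct, and its output solves $x$.
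\end{proof}

\end{document}
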